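\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\no}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\bl}{\bar l}
\newcommand{\be}{\bar e}
\newcommand{\by}{\bar y}
\DeclareMathOperator{\sign}{sign}

\title{Two Sticks and Subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20, 52A21}

\begin{document}

\begin{abstract}
Let $[l_0,l_1]$ and $[\bl_0,\bl_1]$ be segments of length one in a norm on $\R^n$, with $\no{l_1-\bl_0}\ge1$ and $\no{\bl_1-l_0}\ge1$. Caffarelli and Crandall showed that if both pass through a small ball far from their ends, and the norm is ``geometrically convex'' and ``balanced,'' then $l_1-\bl_1$ is trapped in a strip whose width is comparable to the radius of the ball. We give a short proof, in which a subadditive function is applied to two vector identities. It yields the original constants under fewer hypotheses. We also show that every geometrically convex norm is balanced, and shorten the verification of these properties for the $p$-norms.
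\end{abstract}

\maketitle

\centerline{{\scshape Introduction}}\vskip.1in
\setcounter{section}{1}

In their study of eikonal equations \cite{eik}, Caffarelli and Crandall needed to know where the rays of a distance function can end if they all cross one small ball. They isolated this question in \cite{cc} as the ``problem of two sticks.'' Our purpose is to give a simpler proof of their main result, which consists of Theorem 5.1 and Corollary 5.3 of \cite{cc}.

Fix a norm $\no{\cdot}$ on $\R^n$. A stick is a directed segment. We consider sticks $l=[l_0,l_1]$ and $\bl=[\bl_0,\bl_1]$, with directions
\[
e:=l_1-l_0,\qquad \be:=\bl_1-\bl_0,
\]
which have unit length and satisfy the two sticks condition:
\begin{equation}\label{ts}
\no e=\no\be=1,\qquad \no{l_1-\bl_0}\ge1,\qquad \no{\bl_1-l_0}\ge1.
\end{equation}
This is the situation when $l_1,\bl_1$ are at distance one from a set and $l_0,\bl_0$ are their nearest points in it.

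The idea of the proof can be seen when the sticks have the same midpoint. Let $H$ be the norm minus its linearization at $\be$. The ``diagonals'' $l_1-\bl_0$ and $\bl_1-l_0$ always add up to $e+\be$, and because of this \eqref{ts} gives
\[
H(e)\le H(l_1-\bl_0)+H(\bl_1-l_0).
\]
If the midpoints agree, both diagonals equal $(e+\be)/2$. Geometric convexity then bounds the right side by $(2/\Lambda)H(e)$ with $\Lambda>2$, so $H(e)=0$. In general, we split off a multiple of $e+\be$ from each diagonal. Since $H$ is subadditive, the gain on this piece survives, and the gap between the sticks contributes a separate error term.

Section \ref{prelim} contains the definitions and one lemma. The argument just described is carried out in Section \ref{main}, where Theorem \ref{thm} is the basic estimate and Corollary \ref{cor} produces the parallel planes. Section \ref{verify} is not needed for these two results. It shows that the balance hypothesis is automatic and that the $p$-norms, $1<p<\infty$, are covered.

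The only earlier proof known to us is that of \cite{cc}. It constructs intermediate points satisfying an orthogonality relation, and linearizes the norm at $e$ and at both diagonals. It then transfers the errors to $\be$ by a duality lemma and by an assumed comparison between the moduli of the norm at $e$ and $\be$. We linearize only at $\be$, so the special points, the duality lemma and the comparison hypothesis all disappear. Playing \eqref{ts} against convexity at $(e+\be)/2$ is an idea already present in the H\"older estimates of \cite[Section 3.2]{cc}, and our passage from the basic estimate to the planes is a shortened form of the one in \cite{cc}. Other parts of \cite{eik}, concerning the regularity of solutions, have been simplified by Ignat \cite{ignat} and extended to Banach spaces by L\^e and Tapia-Garc\'ia \cite{lt}. Work related to Section \ref{verify} is credited there.

No result of these papers is assumed below; we need only calculus and elementary facts about convex functions.

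\tableofcontents

\section{Smooth Norms: Preliminaries}\label{prelim}

As in \cite{cc}, the norm is strictly convex and is $C^1$ away from the origin. We take $n\ge2$, as \cite{cc} tacitly does (the conclusion \eqref{tilt} below can fail on the line). The closed ball with center $x$ and radius $r$ is $\bar B_r(x)$, and $N(x)$ is the gradient of the norm at $x\ne0$. Homogeneity and the triangle inequality give
\[
\ip{x,N(x)}=\no x,\qquad \ip{y,N(x)}\le\no y,\qquad N(tx)=N(x)\quad\text{for }t>0.
\]

\subsection{Geometric Convexity and Its Modulus}
The notation and definitions are those of \cite{cc}. For $x\ne0$ and $t>0$, put
\[
h(x,z):=\no z-\ip{z,N(x)},\qquad \sigma(x,t):=\max_{\no y\le t}h(x,x+y).
\]
The function $h(x,\cdot)$ is nonnegative and vanishes at $x$. Being a norm minus a linear function, it satisfies
\begin{equation}\label{sub}
h(x,z+w)\le h(x,z)+h(x,w),\qquad h(x,cz)=c\,h(x,z)\quad\text{for }c\ge0.
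\end{equation}
In particular, $g(y):=h(x,x+y)$ is convex and $g(0)=0$. Hence the maximum defining $\sigma$ is attained on the sphere $\no y=t$, and
\begin{equation}\label{scale}
c\,\sigma(x,t)\le\sigma(x,ct)\quad\text{for }c\ge1.
\end{equation}
Moreover, $\sigma(x,t)>0$. Indeed, $h(x,z)=0$ implies
\[
\no x+\no z=\ip{x+z,N(x)}\le\no{x+z},
\]
so that $z$ is a multiple of $x$. This is our only use of strict convexity and of $n\ge2$.

\begin{definition}
Let $r>0$ and $\Lambda>2$. The norm is {\it geometrically convex} with constants $r,\Lambda$ if
\begin{equation}\label{gc}
\Lambda h(x,x+y)\le h(x,x+2y)\quad\text{whenever }x\ne0,\ \no y\le r\no x.
\end{equation}
\end{definition}

\begin{remark}\label{rone}
One can always arrange that $r=1$, as observed in \cite[Lemma 4.4]{cc}. For $\no y\le r\no x$, convexity and \eqref{gc} give
\[
g(4y)\ge3g(2y)-2g(y)\ge(3-2/\Lambda)g(2y).
\]
Thus $r,\Lambda$ may be replaced by $2r,\,3-2/\Lambda$, and this can be repeated.
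\end{remark}

\subsection{A Supporting Plane}
The next lemma and its proof are essentially \cite[Lemma 4.7]{cc}. Geometric convexity plays no part in it.

\begin{lemma}\label{plane}
Let $x\ne0$, $\no\by=\tau>0$ and $h(x,x+\by)=\sigma(x,\tau)$. Then, for $y\in\R^n$,
\[
h(x,x+y)\le\sigma(x,\tau)\quad\text{implies}\quad\ip{y,N(\by)}\le\tau.
\]
\end{lemma}

\begin{proof}
Since $g(\by)>0$, we have $x+\by\ne0$, so $g$ is differentiable at $\by$. As $\by$ maximizes $g$ on the sphere of radius $\tau$, the gradient of $g$ there is $\lambda N(\by)$ for some $\lambda\in\R$. By convexity,
\[
g(y)\ge\sigma(x,\tau)+\lambda\big(\ip{y,N(\by)}-\tau\big)\quad\text{for all }y.
\]
The choice $y=0$ shows that $\lambda>0$, and the claim follows.
\end{proof}

\section{Two Sticks and Parallel Planes}\label{main}

\begin{theorem}\label{thm}
Suppose that \eqref{gc} holds with $r=1$, $\Lambda>2$, and that $l,\bl$ satisfy \eqref{ts}. Suppose also that both sticks meet $\bar B_\delta(x_0)$, and that
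\[
0<3\delta<\rho,\qquad l_0,l_1\notin\bar B_\rho(x_0),\qquad \kappa\ge\frac4{\rho-3\delta}.
\]
Then
\begin{equation}\label{est}
h(\be,l_1-\bl_0)+h(\be,\bl_1-l_0)\le\frac\Lambda{\Lambda-2}\,\sigma(\be,\kappa\delta).
\end{equation}
\end{theorem}

This is Theorem 5.1 of \cite{cc} without the hypothesis $\sigma(e,\kappa\delta)\le\sigma(\be,\kappa\delta)$. For a family of sticks through one ball, that hypothesis requires taking for $\bl$ a stick of largest modulus. Here any member of the family can serve.

\begin{proof}[Proof of Theorem \ref{thm}]
Pick any points $l_0+te\in l$ and $\bl_0+s\be\in\bl$ in $\bar B_\delta(x_0)$, and let $m$ be the first minus the second. Then $\no m\le2\delta$, and the diagonals are
\[
a:=l_1-\bl_0=(1-t)e+s\be+m,\qquad b:=\bl_1-l_0=te+(1-s)\be-m.
\]
Since $l_0,l_1\notin\bar B_\rho(x_0)$, both $t$ and $1-t$ exceed $\rho-\delta$. From $1\le\no a\le1-t+s+2\delta$ and $1\le\no b\le1+t-s+2\delta$ we get $|s-t|\le2\delta$. With $\alpha:=2/\kappa$, it follows that
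\begin{equation}\label{room}
\min(t,1-t,s,1-s)\ge\rho-3\delta\ge2\alpha,\qquad \no{m/\alpha}\le\kappa\delta.
\end{equation}

Write $H:=h(\be,\cdot)$, and let $S:=H(a)+H(b)$ be the left side of \eqref{est}. As $a+b=e+\be$, condition \eqref{ts} gives
\begin{equation}\label{lower}
S=\no a+\no b-\ip{e+\be,N(\be)}\ge1-\ip{e,N(\be)}=H(e).
\end{equation}
Using \eqref{gc} with $x=\be$ and $y=(e-\be)/2$, we then have
\begin{equation}\label{gain}
H(e+\be)=2H\Big(\frac{e+\be}2\Big)\le\frac2\Lambda H(e)\le\frac2\Lambda S.
\end{equation}

Now regroup the diagonals:
\begin{align*}
a&=(1-t-\alpha)e+\alpha(e+\be)+\alpha(\be+m/\alpha)+(s-2\alpha)\be,\\
b&=(t-\alpha)e+\alpha(e+\be)+\alpha(\be-m/\alpha)+(1-s-2\alpha)\be.
\end{align*}
By \eqref{room}, the four coefficients in each line are nonnegative, and $H(\be\pm m/\alpha)\le\sigma(\be,\kappa\delta)$. Apply $H$ to both lines and add. From \eqref{sub} and $H(\be)=0$, followed by \eqref{lower} and \eqref{gain}, we obtain
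\begin{align*}
S&\le(1-2\alpha)H(e)+2\alpha H(e+\be)+2\alpha\,\sigma(\be,\kappa\delta)\\
&\le(1-2\alpha)S+2\alpha\Big(\frac2\Lambda S+\sigma(\be,\kappa\delta)\Big).
\end{align*}
Therefore $(1-2/\Lambda)S\le\sigma(\be,\kappa\delta)$, which is \eqref{est}.
\end{proof}

The theorem and Lemma \ref{plane} put $l_1-\bl_1$ on one side of a plane. The opposite plane comes from the following condition of \cite{cc}.

\begin{definition}
Let $R>0$ and $K\ge1$. The norm is {\it balanced} with constants $R,K$ if
\begin{equation}\label{bal}
h(x,x+y)\le Kh(x,x-y)\quad\text{whenever }x\ne0,\ \no y\le R\no x.
\end{equation}
\end{definition}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm}, suppose that the norm is balanced with constants $R,K$ and that $\no{l_1-\bl_1}\le R$. Take any $\tau$ and $\by$ with
\[
\tau\ge\frac{K\Lambda}{\Lambda-2}\kappa\delta,\qquad\no\by=\tau,\qquad h(\be,\be+\by)=\sigma(\be,\tau).
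\]
Then
\begin{equation}\label{strip}
-\tau\le\ip{l_1-\bl_1,N(\by)}\le\tau
\end{equation}
and
\begin{equation}\label{tilt}
-\tau\le\ip{\be,N(\by)}\le0.
\end{equation}
\end{corollary}

\begin{proof}
Let $u:=l_1-\bl_1$, so that $\be+u=l_1-\bl_0$. By \eqref{bal}, \eqref{est} and \eqref{scale},
\[
h(\be,\be\pm u)\le Kh(\be,\be+u)\le\frac{K\Lambda}{\Lambda-2}\sigma(\be,\kappa\delta)\le\sigma(\be,\tau).
\]
Lemma \ref{plane}, with $x=\be$ and $y=\pm u$, gives \eqref{strip}. Since $h(\be,\be+c\be)=0$ for $c\ge-1$, the lemma also gives $c\ip{\be,N(\by)}\le\tau$ for these $c$. Taking $c=-1$ and $c\to\infty$ yields \eqref{tilt}.
\end{proof}

\begin{remark}
Corollary 5.3 of \cite{cc} is the case $\tau=K\Lambda^2\kappa\delta/(\Lambda-2)$, with the further assumptions $\tau\le1$ and $\sigma(e,\kappa\delta)\le\sigma(\be,\kappa\delta)$. The smallest $\tau$ allowed above is smaller by the factor $\Lambda$.
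\end{remark}

\begin{remark}
Avoiding duality also avoids a difficulty in the arXiv version of \cite{cc}. Its Lemma 4.10 bounds $h(x,z)$ by a multiple of $h(z,x)$ when $\no{z-x}\le2\no x$. It is applied there with $x=s\be$ and $z=a$, in our notation, but the condition checked is $\no{z-x}\le2\no z$. The required condition fails when $s<1/3$. The proof above shows that the theorem is nevertheless correct as stated.
\end{remark}

\section{Verifying the Conditions on the Norm}\label{verify}

Both results of this section come from restricting $h$ to a line. Given $x\ne0$ and $y$, put
\[
\phi(t):=h(x,x+ty).
\]
This function is convex and nonnegative, and $\phi(0)=0$. It differs from $\no{x+ty}$ by an affine function of $t$, so
\begin{equation}\label{line}
h(x+sy,x+ty)=\phi(t)-\phi(s)+(s-t)\phi'(s)\quad\text{if }x+sy\ne0.
\end{equation}
By homogeneity, it suffices to check \eqref{gc} and \eqref{bal} when $\no x=1$.

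The function $h$ is the Bregman distance of the norm. The differential inequalities below are of a kind familiar from the engulfing property in Monge--Amp\`ere theory. See Forzani and Maldonado \cite{fm} for that subject, and compare in particular the proof of Theorem 2.1(ii) in Calogero and Pini \cite{cp}.

\subsection{From Geometric Convexity to Balance}
In view of Remark \ref{rone}, the next result applies to every geometrically convex norm. Its first step is the midpoint computation underlying \cite[Lemma 4.10]{cc}.

\begin{proposition}\label{auto}
Let the norm be geometrically convex with constants $1,\Lambda$, and put $\theta:=1-2/\Lambda$. Then it is balanced with $R=1/2$ and $K=(3/\theta)^{2/\theta}$.
\end{proposition}

\begin{proof}
Let $\no x=1$, $\no y\le1/2$ and $s,t\in[-1,1]$. Then
\[
\no{(t-s)y/2}\le1/2\le\no{x+sy},
\]
so \eqref{gc} applies at $x+sy$ with increment $(t-s)y/2$. Together with \eqref{line}, it gives
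\begin{align*}
\theta\,h(x+sy,x+ty)&\le h(x+sy,x+ty)-2h\big(x+sy,x+\tfrac{s+t}2y\big)\\
&=\phi(s)+\phi(t)-2\phi\big(\tfrac{s+t}2\big).
\end{align*}
Use \eqref{line} on the left as well. Since $\phi\ge0$ and $0<\theta<1$, we find
\begin{equation}\label{ode}
\theta(s-t)\phi'(s)\le2\phi(s)+\phi(t).
\end{equation}
For $t=0$, this says that $s^{-2/\theta}\phi(s)$ is nonincreasing on $(0,1]$. Hence $\phi(1)\le K\phi(\theta/3)$. Next take $t=-1$ and $s=\theta/3$. Convexity gives $0\le\phi(s)\le s\phi'(s)$, so by \eqref{ode}
\[
3\phi(s)\le\theta\phi'(s)\le\theta(s+1)\phi'(s)\le2\phi(s)+\phi(-1).
\]
Thus $\phi(\theta/3)\le\phi(-1)$, and $\phi(1)\le K\phi(-1)$, which is \eqref{bal}.
\end{proof}

\subsection{The $p$-Norms}
The following is proved in \cite[Section 6]{cc} by way of doubling, balance and geometric convexity ``in the tangent plane.'' As in that proof, we sum a scalar inequality over the coordinates. We use a different one, the approximate symmetry of the Bregman distance of $|\cdot|^p$. It is known (see Kindermann \cite{kind}), and we include its short proof.

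\begin{proposition}
For $1<p<\infty$, the norm $\no x=(\sum_i|x_i|^p)^{1/p}$ is geometrically convex with $r=1$ and balanced with $R=1/2$. The constants $\Lambda,K$ depend only on $p$.
\end{proposition}

\begin{proof}
For $\xi,\eta\in\R$, let
\[
f(\xi,\eta):=\tfrac1p|\eta|^p-\tfrac1p|\xi|^p-(\eta-\xi)|\xi|^{p-1}\sign(\xi).
\]
This function is continuous, homogeneous of degree $p$, zero for $\xi=\eta$ and positive otherwise. On the unit circle, $f(\xi,\eta)/f(\eta,\xi)$ tends to $1$ at the two points where $\xi=\eta$, by Taylor's formula, and it is continuous elsewhere. Hence $f(\xi,\eta)\le Cf(\eta,\xi)$ on $\R^2$ for some $C=C(p)$.

For unit vectors $x,z$, we have $N(x)_i=|x_i|^{p-1}\sign(x_i)$ and so $h(x,z)=\sum_if(x_i,z_i)$. Summing and rescaling,
\begin{equation}\label{sym}
\no x\,h(x,z)\le C\no z\,h(z,x)\quad\text{for all }x,z\ne0.
\end{equation}

Now let $\no x=1$ and $\no y\le1$. If $y$ is a multiple of $x$, then $h(x,x+y)=0$ and \eqref{gc} is trivial. Otherwise, apply \eqref{sym} with $z=x+sy$, $1\le s\le2$. Since $0<\no z\le3$, \eqref{line} gives
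\[
\phi(s)\le3C\,h(x+sy,x)=3C\big(s\phi'(s)-\phi(s)\big).
\]
Thus $s^{-\gamma}\phi(s)$ is nondecreasing on $[1,2]$, where $\gamma:=1+1/(3C)$. It follows that $\phi(2)\ge2^\gamma\phi(1)$, which is \eqref{gc} with $\Lambda=2^\gamma>2$. Proposition \ref{auto} now shows that the norm is balanced.
\end{proof}

\end{document}
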